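\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\D}{\mathscr D}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
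\title[L\'evy-driven turbulent diffusions]{Homogenization and quenched invariance principle for L\'evy-driven turbulent diffusions with square integrable stream matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of a symmetric L\'evy operator with finite second moment and a stationary ergodic divergence-free drift. We prove almost sure homogenization when the drift and its stream matrix are square integrable, under a lower bound on the symbol and a qualitative local regularity condition on the drift. This removes the higher moment conditions, the restriction on the dimension and the regularity of the large jumps from a theorem of Chen, Wang and Yin. The result covers all stability indices, singular L\'evy measures and convolution-type operators, and the exponent two for the stream matrix is optimal. Under the same moment conditions we prove a quenched invariance principle in path space, which appears to be new even for Brownian noise.

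\medskip
\noindent\textbf{Keywords:} stochastic homogenization; quenched invariance principle; L\'evy operator; divergence-free drift; stream matrix.

\medskip
\noindent\textbf{MSC 2020:} 60F17; 60G51; 60K37; 35B27
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
This paper is concerned with the large-scale behavior of the random operator
\[
L^\w f(x)=L_0f(x)+b(x;\w)\cdot\nabla f(x)
\]
and of the associated equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s;\w)\,ds+Z_t .
\end{equation}
Here $Z$ is a symmetric L\'evy process with generator $L_0$, and $b$ is the divergence of a stationary anti-symmetric matrix field $H$, the stream matrix. We ask how much integrability of $H$ is needed for a Brownian scaling limit.

For $L_0=\Delta$, Osada \cite{O} treated bounded stream matrices. Homogenization for square integrable ones goes back to Oelschl\"ager \cite{Oe} and to Fannjiang and Papanicolaou \cite{FP}, who also showed by shear flows that this condition is sharp. Almost sure convergence of the solutions of the elliptic equation under this condition is proved by Fehrman \cite{Fe}. Almost sure limit theorems for the process have required more. Fannjiang and Komorowski \cite{FK} proved the quenched invariance principle when $H\in L^p$ for some $p>d$. For doubly stochastic walks on $\mathbb Z^d$, Kozma and T\'oth \cite{KT} proved a central limit theorem in probability when $H\in L^2$, and T\'oth \cite{T2} has recently relaxed their ellipticity assumption. T\'oth \cite{T1} proved quenched convergence of the finite-dimensional distributions when $H\in L^{2+\delta}$, and suggested that the extra integrability might be only technical.

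For non-local $L_0$, Chen and Yin \cite{CY} studied the stable-like case, where the limit is a stable process. The work closest to ours is that of Chen, Wang and Yin \cite{CWY}. Their L\'evy measure has finite second moment and a density equal to $|z|^{-d-\alpha}$ on the unit ball, with $\alpha\in(1,2)$. They prove almost sure convergence of the scaled resolvents in $L^p_{loc}$. Besides continuity of $b$ and square integrability of $H$ and $\nabla H$, they assume
\begin{itemize}
\item $d>4(\alpha-1)$, and an averaged regularity condition on the density of the large jumps;
\item a moment of order $\frac{\max\{4,d\}}{2(\alpha-1)(2-q)}$ for local suprema of derivatives of $H$, for some $q\in(\frac{2d}{d+2},2)$;
\item a moment of order larger than $q/(q-1)>2$ for $H$, and a moment condition on its fractional increments.
\end{itemize}
These conditions serve mainly to prove and exploit a $W^{1,q}_{loc}$ estimate for the corrector.

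We show that none of the three conditions is needed, and we replace the condition $\alpha\in(1,2)$ by a general lower bound on the symbol. We then strengthen resolvent convergence to a quenched invariance principle, still with second moments only.

\subsection{Framework and main results}
Let $d\ge2$, and let $\{\tau_x\}_{x\in\R^d}$ be a jointly measurable, measure preserving and ergodic group of transformations of a probability space $(\Omega,\mathcal G,\Pp)$. We identify a function $F$ on $\Omega$ with the stationary field $F(x)=F(x;\w)=F(\tau_x\w)$. Differential and convolution operators act on $F$ through this field. Let $\D$ be the algebra of measurable $F$ whose fields are smooth, with each derivative of order $\ge0$ bounded uniformly in $(x,\w)$. It contains the mollifications of bounded functions, so it is dense in $L^2(\Omega)$.

The process $Z$ has characteristic exponent
\[
\psi(\xi)=\frac12\,\xi\cdot Q\xi+\int_{\R^d}(1-\cos\xi\cdot z)\,\nu(dz),
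\]
where $Q$ is a non-negative definite matrix and $\nu$ is a symmetric L\'evy measure. Thus $-L_0$ is the Fourier multiplier $\psi$.

\begin{assumption}\label{A1}\it
We have $\int|z|^2\,\nu(dz)<\infty$, and there are $c_0>0$ and $\kappa\in[0,1]$ such that
\[
\psi(\xi)\ge c_0\,(|\xi|^2\wedge|\xi|^\kappa),\qquad \xi\in\R^d .
\]
\end{assumption}
\noindent In particular, the covariance matrix $\Sigma=Q+\int z\otimes z\,\nu(dz)$ of $Z_1$ is positive definite.

\begin{assumption}\label{A2}\it
The drift $b$ belongs to $L^2(\Omega;\R^d)$ and has the following properties.
\begin{itemize}
\item[(i)] There are $H_{jl}=-H_{lj}\in L^2(\Omega)$ such that a.s. $b_j=\sum_l\partial_lH_{jl}$ in the sense of distributions.
\item[(ii)] For a.e. $\w$ and every $R$, there is $C_R(\w)<\infty$ such that $|b(x)-b(y)|\le C_R(\w)|x-y|^{1-\kappa}$ on $B(0,R)$.
\end{itemize}
\end{assumption}
\noindent No integrability of $C_R$ is required. For $\kappa=1$, condition (ii) only says that $b$ is locally bounded.

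These assumptions do not restrict the growth of $b$ pointwise, and we do not assume that \eqref{sde} is well posed. Proposition \ref{p:process} shows that the laws obtained from smooth stationary divergence-free approximations of $b$ converge to the law $\bP^\w_0$ of a global solution of \eqref{sde} with $X_0=0$. The limit does not depend on the approximation. Whenever uniqueness in law holds, for instance if $b$ is locally Lipschitz or $Q$ is positive definite, $\bP_0^\w$ is therefore the law of the only solution.

Let $\bP_x^\w$ be the law of $x+X$ under $\bP_0^{\tau_x\w}$, and let $\bP^\w_\rho=\int\bP_x^\w\,\rho(x)\,dx$ for a probability density $\rho$. For $\e\in(0,1)$ and $\lambda>0$, put
\[
X^\e_t=\e X_{t/\e^2},\qquad R^\e_\lambda h(x)=\bE^\w_{x/\e}\int_0^\infty e^{-\lambda t}h(X^\e_t)\,dt .
\]
Let $-L_0^\e$ be the Fourier multiplier $\e^{-2}\psi(\e\xi)$, and let $\EE^\e(u)=\EE^\e(u,u)=\int\e^{-2}\psi(\e\xi)|\hat u(\xi)|^2d\xi$ be its Dirichlet form. A \emph{weak solution} of the scaled resolvent equation
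\begin{equation}\label{res}
\lambda u^\e-L_0^\e u^\e-\e^{-1}b(\cdot/\e)\cdot\nabla u^\e=h
\end{equation}
is a function $u^\e\in L^2(\R^d)$ with $\EE^\e(u^\e)<\infty$ such that
\begin{equation}\label{weak}
\lambda\int u^\e f+\EE^\e(u^\e,f)+\e^{-1}\int u^\e\, b(\cdot/\e)\cdot\nabla f=\int hf,\qquad f\in C_c^\infty(\R^d).
\end{equation}

The effective matrix $\bar A=\{\bar a_{jk}\}$ is defined in \eqref{Abar} through the corrector $\phi$ of Theorem \ref{t:corr}. It is deterministic and satisfies $\bar A\ge\Sigma$. When $Q=0$, it is given by
\begin{equation}\label{Ajump}
\bar a_{jk}=\Ee\int_{\R^d}(z_j+\phi_j(z))(z_k+\phi_k(z))\,\nu(dz).
\end{equation}
Set $\bar L=\frac12\sum_{j,k}\bar a_{jk}\partial_j\partial_k$.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, the following statements hold for a.e. $\w$ and all $\lambda>0$.
\begin{itemize}
\item[(i)] Let $h\in L^2(\R^d)$, and let $u^\e$ be any weak solutions of \eqref{res} with
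\begin{equation}\label{bdd}
\sup_{\e\in(0,1)}\big(\|u^\e\|_{L^2}^2+\EE^\e(u^\e)\big)<\infty .
\end{equation}
Then $u^\e\to(\lambda-\bar L)^{-1}h$ as $\e\to0$, weakly in $L^2(\R^d)$ and strongly in $L^2_{loc}(\R^d)$.
\item[(ii)] For $h\in L^2(\R^d)$, the functions $u^\e=R^\e_\lambda h$ are such solutions. Moreover, for all $1\le p<\infty$ and $h\in L^p(\R^d)$,
\[
\lim_{\e\to0}\|R_\lambda^\e h-(\lambda-\bar L)^{-1}h\|_{L^p(\R^d)}=0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Under Assumptions \ref{A1} and \ref{A2}, the following statements hold for a.e. $\w$.
\begin{itemize}
\item[(i)] For every probability density $\rho$, the process $X^\e$ under $\bP^\w_\rho$ converges in law, in the Skorokhod space $D([0,\infty);\R^d)$, to a Brownian motion started at $0$ with covariance matrix $\bar A$.
\item[(ii)] If $\kappa>0$, or if $\nu$ has a non-zero absolutely continuous part, the same is true under $\bP^\w_0$.
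\end{itemize}
\end{theorem}

The second moment of $\nu$ is needed for Theorem \ref{T2} already when $b=0$. As in the Brownian case \cite{FP}, the second moment of $H$ cannot be lowered either.

\begin{proposition}\label{p:sharp}
Under Assumption \ref{A1}, there is an ergodic environment with a drift $b\in\D^d$, whose stream matrix lies in $L^r(\Omega)$ for every $r<2$, such that a.s. $R^\e_\lambda h\to0$ in $L^2_{loc}(\R^d)$ for all $\lambda>0$ and $h\in L^2(\R^d)$.
\end{proposition}

We next compare these results with earlier ones and describe the proofs.

\begin{remark}
\begin{itemize}
\item[(i)] Assumptions 1.1(i),(ii) and 1.2 of \cite{CWY} imply our assumptions with $\kappa=1$. The solutions in \cite[Proposition 3.1]{CWY} satisfy \eqref{bdd} and are uniformly bounded, and the two effective matrices agree by Remark \ref{r:same}. Hence Theorem \ref{T1}(i) gives \cite[Theorem 1.4]{CWY} without its Assumptions 1.1(iii) and 1.3. For Brownian noise, Theorem \ref{T1} is essentially known \cite{FP,Fe}, while Theorem \ref{T2} lowers the exponent $p>d$ of \cite{FK} to $p=2$. We do not treat lattice walks.

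\item[(ii)] We never estimate the gradient of the corrector. A Liouville theorem provides bounded smooth approximate correctors with small error in a negative norm, and these suffice for both theorems. The reduction to a Liouville property is in the spirit of \cite{KT,T2}; see \cite{KLO} for approximation in negative norms. The proof combines truncation of a sublinear solution, as in \cite{Oe,Fe,CWY}, with renormalization in the sense of \cite{DL} and the commutator estimate of \cite{CET}.

\item[(iii)] The main step towards Theorem \ref{T2} is a quenched maximal inequality, Proposition \ref{p:max}. It starts from the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, used for stationary non-reversible processes in \cite{Wu,SVY}. A self-normalized exponential inequality, as in \cite{BT}, lets us leave the stationary regime at the cost of a logarithm of the mean displacement. This logarithm is absorbed as in Nash's moment bound \cite{N}. The idea of combining Nash's bound with Hopf's ergodic theorem is due to T\'oth \cite{T1}. Working on dyadic time intervals avoids the loss of integrability there.
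\end{itemize}
\end{remark}

\begin{example}
Let $\nu$ have finite second moment. Assumption \ref{A1} and the extra hypothesis of Theorem \ref{T2}(ii) hold in the following cases.
\begin{itemize}
\item[(1)] $\nu(dz)\ge c|z|^{-d-\alpha}\I_{\{|z|\le1\}}dz$ for some $\alpha\in(0,2)$, with $\kappa=\alpha\wedge1$. For $\alpha<1$, Assumption \ref{A2} allows the critical H\"older exponent $1-\alpha$.
\item[(2)] The coordinates of $Z$ are independent truncated symmetric $\alpha$-stable processes, with $\kappa=\alpha\wedge1$. Here $\nu$ is singular.
\item[(3)] $Q$ is positive definite, with $\kappa=1$.
\item[(4)] $\nu$ has a non-zero absolutely continuous part, with $\kappa=0$ by the Riemann--Lebesgue lemma. This includes compound Poisson processes with a jump density.
\end{itemize}
\end{example}

Section \ref{s2} constructs the corrector. Section \ref{s3} constructs the process and solves \eqref{res}. Theorem \ref{T1} and Proposition \ref{p:sharp} are proved in Section \ref{s4}, and Theorem \ref{T2} in Section \ref{s5}.

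\medskip
\noindent\textbf{Notation.} The norm of $L^2(\Omega)$ is $\|\cdot\|$, and the Fourier transform is unitary. We fix an even probability density $\eta\in C_c^\infty(B(0,1))$ and set $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$.

To treat the Gaussian and jump parts together, let $J$ be the disjoint union of $\R^d\setminus\{0\}$ and $\{1,\dots,d\}$. Let $m$ be $\nu$ on the first set and counting measure on the second. Define
\begin{align*}
&v_e=z_e=z,&&\nabla_ef(x)=f(x+z)-f(x),&&\text{if }e=z\in\R^d\setminus\{0\},\\
&v_e=i\text{-th column of }Q^{1/2},\ z_e=0,&&\nabla_ef(x)=v_e\cdot\nabla f(x),&&\text{if }e=i\in\{1,\dots,d\}.
\end{align*}
Then $\Sigma=\int v_e\otimes v_e\,dm$. The symbol $\iint$ denotes integration against $dx\,m(de)$. Put
\[
\Gamma(f,g)=\int\nabla_ef\,\nabla_eg\,dm,\qquad \EE(f,g)=\frac12\iint\nabla_ef\,\nabla_eg,
\]
with $\Gamma(f)=\Gamma(f,f)$ and $\EE(f)=\EE(f,f)$. We have $L_0(fg)=fL_0g+gL_0f+\Gamma(f,g)$ and
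\begin{equation}\label{rules}
\nabla_e(fg)(x)=f(x+z_e)\nabla_eg(x)+g(x)\nabla_ef(x),\qquad \nabla_e\theta(f)=\theta'[f]\,\nabla_ef,
\end{equation}
where $k[f](x,e)=\int_0^1k\big((1-s)f(x)+sf(x+z_e)\big)\,ds$ for a function $k$ on $\R$.

\section{The corrector and the effective matrix}\label{s2}

Assumptions \ref{A1} and \ref{A2} are in force from now on, except that Assumption \ref{A2} is dropped in the proof of Proposition \ref{p:sharp}. Ergodicity is not used in this section; we shall need this fact in Section \ref{s3}.

\subsection{Existence and uniqueness of the corrector}
For $F\in\D$, write $\LL F=L_0F+b\cdot\nabla F$ and $\LL^*F=L_0F-b\cdot\nabla F$, and set
\[
\|F\|_1^2=-\Ee[FL_0F]=\frac12\Ee\,\Gamma(F)=\int\psi\,d\mu_F,
\]
where $\mu_F$ is the spectral measure of the field $F$. Let $\HH_1$ be the Hilbert space obtained by completing $\D$ modulo the null space of $\|\cdot\|_1$, and let $\HH_{-1}$ be its dual. We regard $g\in L^2(\Omega)$ as an element of $\HH_{-1}$ if
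\[
\|g\|_{-1}=\sup\{\Ee[gF]:F\in\D,\ \|F\|_1\le1\}<\infty .
\]

By Assumption \ref{A1}, $|e^{i\xi\cdot x}-1|^2\le C(|x|^\kappa+|x|^2)\psi(\xi)$. Therefore
\begin{equation}\label{incr}
\|F(x)-F(0)\|^2\le C(|x|^\kappa+|x|^2)\|F\|_1^2 .
\end{equation}
Thus, if $F_n\in\D$ converges to $\phi$ in $\HH_1$, the limits
\[
\phi(x)=\lim_n\,(F_n(x)-F_n(0))\ \text{ in }L^2(\Pp),\qquad \Phi_e=\lim_n\nabla_eF_n\ \text{ in }L^2(\Pp\otimes m)
\]
exist. We take a jointly measurable version of the field $\phi(x)$. It has stationary increments and lies a.s. in $L^2_{loc}$. For $f\in C_c^\infty$, we set $\EE(\phi,f)=\frac12\iint\Phi_e(x)\nabla_ef(x)$. Passing to the limit from $F_n$ also gives $\nabla_e(\phi*\eta_\delta)=\Phi_e*\eta_\delta$ almost everywhere. Elements of $\D$ are bounded and Lipschitz, so \eqref{incr} and density yield
\begin{equation}\label{small}
\sup_{|x|\le r}\|\phi(x)\|^2=o(r^\kappa)\quad(r\to0),\qquad\quad \sup_{|x|\le r}\|\phi(x)\|=o(r)\quad(r\to\infty).
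\end{equation}

\begin{lemma}\label{l:neg}
\begin{itemize}
\item[(i)] Each $b_j$ belongs to $\HH_{-1}$. For $F,F'\in\D$, we have $\LL F,\LL^*F\in L^2(\Omega)\cap\HH_{-1}$ and
\begin{equation}\label{adj}
\Ee[F'\LL F]=\Ee[F\LL^*F'],\qquad -\Ee[F\LL F]=\|F\|_1^2 .
\end{equation}
\item[(ii)] Let $g\in L^2(\Omega)\cap\HH_{-1}$. There are $F_k\in\D$ and $G\in L^2(\Pp\otimes m)$ such that $-L_0F_k\to g$ in $L^2(\Pp)$ and $\nabla_eF_k\to G_e$ in $L^2(\Pp\otimes m)$. The function $W_g=\int G_e^2\,dm$ has mean $2\|g\|_{-1}^2$. Almost surely, for every ball $K$ and every $f\in L^2(\R^d)$ supported in $K$ with $\EE(f)<\infty$,
\begin{equation}\label{flux}
\int gf\,dx=\frac12\iint G_e\nabla_ef,\qquad \Big|\int gf\,dx\Big|^2\le\EE(f)\int_KW_g\,dx .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $g=\dv Y$ a.s. in the sense of distributions, where $g$ and $Y$ are in $L^2(\Omega)$. Testing with $F\eta$ and taking expectations gives $\Ee[gF]=-\Ee[Y\cdot\nabla F]$ for $F\in\D$. Hence
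\[
|\Ee[gF]|\le\|g\|\,\|F-F*\eta\|+\|Y\|\,\|\nabla(F*\eta)\|\le C(\|g\|+\|Y\|)\|F\|_1,
\]
because the two Fourier multipliers involved are bounded by $C(|\xi|\wedge1)$. This applies to $b_j=\sum_l\partial_lH_{jl}$. Since $\dv b=0$, it also applies to $b\cdot\nabla F=\dv(bF)$. Clearly $\|L_0F\|_{-1}=\|F\|_1$. The choice $g=0$, $Y=b$ gives $\Ee[b\cdot\nabla(FF')]=0$, and \eqref{adj} follows.

(ii) The space $\D$ is dense and invariant under the symmetric semigroup $F\mapsto\bE F(\tau_{Z_t}\cdot)$. It is therefore a core for the non-negative self-adjoint operator $A=-L_0$ on $L^2(\Omega)$, and $\|g\|_{-1}=\|A^{-1/2}g\|$. By the spectral theorem, $A(A+\delta)^{-1}g\to g$ in both $L^2(\Omega)$ and $\HH_{-1}$ as $\delta\to0$. Approximating $(A+\delta)^{-1}g$ in the graph norm, we find $F_k\in\D$ with $AF_k\to g$ in both spaces. Then $F_k$ is Cauchy in $\HH_1$ and $\|F_k\|_1\to\|g\|_{-1}$. This gives $G$ and the mean of $W_g$.

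Let $f$ be smooth and supported in $K$. Then $-\int fL_0F_k=\EE(F_k,f)$, and $\nabla_ef(x)=0$ unless $x\in K$ or $x+z_e\in K$. The symmetry of $\nu$ gives
\[
\iint|\nabla_eF_k(x)|^2\,\big(\I_K(x)+\I_K(x+z_e)\big)=2\int_K\Gamma(F_k)\,dx .
\]
So $|\EE(F_k,f)|^2\le\EE(f)\int_K\Gamma(F_k)$. Along a subsequence, a.s. and for all $K$, we have $-L_0F_k\to g$ in $L^2(K)$ and $\nabla_eF_k\to G_e$ in the weighted $L^2$ space of the last display. This proves \eqref{flux} for smooth $f$. The general case follows by mollifying $f$.
\end{proof}

The next statement is the Liouville theorem on which the construction rests.

\begin{proposition}\label{p:liou}
Let $\lambda\ge0$, $\phi_0\in\HH_1$ and $c\in L^2(\Omega)$. Put $\phi(x)=c(\w)+\phi_0(x)$ and $\EE(\phi,f)=\EE(\phi_0,f)$. Suppose that, for each $f\in C_c^\infty(\R^d)$, almost surely
\begin{equation}\label{harm}
\lambda\int\phi f+\EE(\phi,f)=\int\phi\,b\cdot\nabla f .
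\end{equation}
Then $\phi_0=0$.
\end{proposition}

\begin{proof}
Almost surely, every term of \eqref{harm} is continuous in the $C^1$ norm on functions supported in a given ball. By separability, \eqref{harm} holds a.s. for all $f$ at once, so we may use random test functions. Let $\Phi$ be associated with $\phi_0$ as above, and let $B^j$ be the function $G$ of Lemma \ref{l:neg}(ii) for $g=b_j$.

Put $\theta=\tanh$ and $\Theta=\log\cosh$. Both are $1$-Lipschitz and vanish at $0$, and $\Theta'=\theta$. For $R\ge1$, let $\varphi=\eta_R$ and $\varphi^j=R\,\partial_j\eta_R$. If $\zeta$ is any one of these functions, then
\begin{equation}\label{cut}
\operatorname{supp}\nabla_e\zeta\subset B(0,R+|z_e|),\qquad \int|\nabla_e\zeta|\,dx\le\frac{C|v_e|}{R+|z_e|}.
\end{equation}

(1) We first prove that almost surely
\begin{equation}\label{ren}
I_1+I_2\le\sum_j(I_3^j+I_4^j),
\end{equation}
where
\begin{align*}
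I_1&=\iint\varphi(x+z_e)\,\theta'[\phi/R]\,\Phi_e^2,& I_2&=\iint R\theta(\phi/R)\,\Phi_e\nabla_e\varphi,\\
I_3^j&=\iint\varphi^j(x+z_e)\,\theta[\phi/R]\,\Phi_eB^j_e,& I_4^j&=\iint R\Theta(\phi/R)\,B_e^j\nabla_e\varphi^j .
\end{align*}
A subscript $\delta$ will denote convolution with $\eta_\delta$. Let $f=R\theta(\phi_\delta/R)\varphi$ and $r^\delta=(b\phi)_\delta-b_\delta\phi_\delta$. We test \eqref{harm} with $f_\delta$. Since $\phi_\delta f\ge0$ and $\dv b_\delta=0$,
\[
\EE(\phi_\delta,f)\le\int\phi_\delta\, b_\delta\cdot\nabla f+\int r^\delta\cdot\nabla f
=\sum_j\int (b_j)_\delta\,R\Theta(\phi_\delta/R)\varphi^j+\int r^\delta\cdot\nabla f .
\]
By \eqref{flux} and \eqref{rules}, this is \eqref{ren} with $\phi,\Phi,B^j$ replaced by their mollifications, and with the extra term $2\int r^\delta\cdot\nabla f$ on the right.

As $\delta\to0$, the mollifications of $\Phi$ and $B^j$ converge in $L^2(\Pp\otimes m)$, and $\sup_x\|\phi_\delta(x)-\phi(x)\|\to0$. Hence the four integrals converge in $L^1(\Pp)$. For $I_1$ and $I_3^j$ this follows from the boundedness and continuity of $\theta'$ and $\theta$. For $I_2$ and $I_4^j$ it follows from \eqref{cut} and the bound $\|\phi(x)\|\le C(1+|x|)$.

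For the extra term, write
\[
r^\delta(x)=\int\eta_\delta(y)\big(b(x-y)-b_\delta(x)\big)\big(\phi(x-y)-\phi(x)\big)\,dy,
\]
and put $D^\delta(x)=\delta^{-d}\int_{|y|\le\delta}|\phi(x-y)-\phi(x)|\,dy$. On $B(0,R)$, Assumption \ref{A2}(ii) gives $|r^\delta|\le C(R,\w)\delta^{1-\kappa}D^\delta$. Also $|\nabla f|\le C(R)(1+\delta^{-1}D^\delta)$. Therefore
\[
\Big|\int r^\delta\cdot\nabla f\Big|\le C(R,\w)\int_{B(0,R)}\big(\delta^{1-\kappa}D^\delta+\delta^{-\kappa}(D^\delta)^2\big)\,dx .
\]
By \eqref{small}, $\Ee[D^\delta(x)^2]=o(\delta^\kappa)$ uniformly in $x$. So the last integral tends to $0$ in $L^1(\Pp)$, and the extra term tends to $0$ in probability. This proves \eqref{ren}.

(2) We now take expectations in \eqref{ren} and let $R\to\infty$. By \eqref{small},
\[
\sigma(R):=\sup_{r\ge R}\,r^{-1}\sup_{|x|\le r}\|\phi(x)\|\longrightarrow0 .
\]
Since $|R\theta(s/R)|\le|s|$ and $|R\Theta(s/R)|\le|s|$, it follows from \eqref{cut} that
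\[
\Ee|I_2|+\Ee|I_4^j|\le C\sigma(R)\int|v_e|\,(\|\Phi_e\|+\|B^j_e\|)\,dm\longrightarrow0 .
\]
In $I_1$ and $I^j_3$, substitute $x=Ry-z_e$. For fixed $(y,e)$, both $\phi(x)/R$ and $\phi(x+z_e)/R$ tend to $0$ in probability. Thus $\theta'[\phi/R]\to1$ and $\theta[\phi/R]\to0$, boundedly and in probability. The law of $(\Phi_e(x),B_e^j(x))$ does not depend on $x$. Uniform integrability in $\w$, followed by dominated convergence in $(y,e)$, gives $\Ee I_1\to2\|\phi_0\|_1^2$ and $\Ee I_3^j\to0$. Hence $\|\phi_0\|_1=0$.
\end{proof}

Let $\VV\subset L^2(\Omega)$ be the completion of $\D$ in the norm $(\|F\|^2+\|F\|_1^2)^{1/2}$, and let $\VV'\supset L^2(\Omega)$ be its dual.

\begin{theorem}\label{t:corr}
\begin{itemize}
\item[(i)] The spaces $\LL\D$ and $\LL^*\D$ are dense in $\HH_{-1}$, and $(1-\LL)\D$ is dense in $\VV'$.
\item[(ii)] For $1\le k\le d$, there are $\chi_{n,k},\phi_{n,k}\in\D$ such that, as $n\to\infty$,
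\begin{equation}\label{appr}
g_{n,k}:=\LL\chi_{n,k}+b_k\to0,\qquad g^*_{n,k}:=\LL^*\phi_{n,k}-b_k\to0\qquad\text{in }\HH_{-1}.
\end{equation}
They converge in $\HH_1$ to limits $\chi_k$ and $\phi_k$. The corrector $\phi_k$ is the only element of $\HH_1$ such that a.s.
\begin{equation}\label{corr}
\EE(\phi_k,f)-\int\phi_k\,b\cdot\nabla f=-\int b_kf,\qquad f\in C_c^\infty(\R^d).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $V$ be bounded and measurable, let $f\in C_c^\infty$, and put $U(\w)=\int f(y)V(\tau_{-y}\w)\,dy$. Then $U\in\D$. For $F\in\D$, stationarity and \eqref{adj} give
\[
\Ee[F(\lambda-\LL)U]=\Ee\Big[V\Big(\lambda\int Ff+\EE(F,f)-\int F\,b\cdot\nabla f\Big)\Big].
\]
In the last integral, $F(x)$ may be replaced by $F(x)-F(0)$. Letting $F$ converge in $\HH_1$, we see that an element of $\HH_1$ annihilating $\LL\D$ satisfies \eqref{harm} with $\lambda=0$ and $c=0$. It vanishes by Proposition \ref{p:liou}. Replacing $b$ by $-b$ gives the same conclusion for $\LL^*$.

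Likewise, if $\phi\in\VV$ annihilates $(1-\LL)\D$, then its stationary field satisfies \eqref{harm} with $\lambda=1$. By Proposition \ref{p:liou} this field is constant in $x$, and then \eqref{harm} forces $\phi=0$. The Hahn--Banach theorem now gives (i).

(ii) The sequences exist by (i). By \eqref{adj}, $\|F\|_1\le\|\LL F\|_{-1}$ and $\|F\|_1\le\|\LL^*F\|_{-1}$, so they are Cauchy in $\HH_1$. The field $\phi_{n,k}(x)-\phi_{n,k}(0)$ satisfies \eqref{corr} with $b_k+g^*_{n,k}$ on the right. By \eqref{flux}, $\int g^*_{n,k}f\to0$ in $L^2(\Pp)$, and \eqref{corr} follows. Uniqueness follows from Proposition \ref{p:liou}.
\end{proof}

\subsection{The effective matrix}
With $\langle\cdot,\cdot\rangle_1$ the inner product of $\HH_1$, define
\begin{equation}\label{Abar}
\bar a_{jk}=\Sigma_{jk}+2\langle\phi_j,\phi_k\rangle_1 .
\end{equation}
Then $\bar A\ge\Sigma$. Since $\Ee\,\phi_k(z)=0$, this definition reduces to \eqref{Ajump} when $Q=0$.

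\begin{lemma}\label{l:A}
For all $j,k$,
\[
\bar a_{jk}=\Sigma_{jk}-\lim_n\Ee[b_j\phi_{n,k}+b_k\phi_{n,j}]=\Sigma_{jk}+2\langle\chi_j,\chi_k\rangle_1 .
\]
\end{lemma}

\begin{proof}
Fix $\xi\in\R^d$, and put $\beta=\xi\cdot b$, $F_n=\sum_k\xi_k\chi_{n,k}$ and $F_n^*=\sum_k\xi_k\phi_{n,k}$. Both sequences are bounded in $\HH_1$. By \eqref{adj} and \eqref{appr},
\begin{gather*}
\|F_n^*\|_1^2=-\Ee[\beta F_n^*]+o(1),\qquad \|F_n\|_1^2=\Ee[\beta F_n]+o(1),\\
\Ee[\beta F_n]+o(1)=\Ee[F_n\LL^*F_n^*]=\Ee[F_n^*\LL F_n]=-\Ee[\beta F_n^*]+o(1).
\end{gather*}
The lemma follows by polarization.
\end{proof}

\begin{remark}\label{r:same}
The corrector of \cite[Theorem 2.2]{CWY} is a weak limit of fields $F_n(x)-F_n(0)$ with $\|F_n\|_1$ bounded, so it lies in $\HH_1$. It solves \eqref{corr}, and therefore equals $\phi$. By \eqref{Ajump}, the matrix $\bar A$ is the one in \cite{CWY}.
\end{remark}

\section{The process and the scaled resolvent equation}\label{s3}

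\subsection{Smooth drifts}
Let $a\in C_b^\infty(\R^d;\R^d)$ be divergence-free. Equation \eqref{sde} with drift $a$ can be solved for each path of $Z$, since $X-Z$ solves an ordinary differential equation with the divergence-free field $a(\cdot+Z_t)$. The map $X_0\mapsto X_t$ is a volume preserving diffeomorphism. Its derivatives are bounded in terms of $t$ and the derivatives of $a$ only. Denote the laws by $\bP^a_x$ and the semigroup by $P^a_t$.

It follows that $P_t^a$ is a contraction on every $L^p(\R^d)$ and preserves $W^{2,2}(\R^d)$. This space is thus a core for the $L^2$ generator $L^a=L_0+a\cdot\nabla$, and
\begin{equation}\label{energy}
-\int uL^au\,dx=\EE(u)\qquad\text{for all $u$ in the domain of }L^a .
\end{equation}

\begin{lemma}\label{l:smooth}
The following statements hold with constants independent of $a$.
\begin{itemize}
\item[(i)] Under $\int\bP^a_x\,dx$, the reversed path $\hat X_t=X_{(T-t)-}$, $0\le t\le T$, has distribution $\int\bP_y^{-a}\,dy$.
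\item[(ii)] If $\rho\in L^2(\R^d)$ is a probability density, then the density $p_t$ of $X_t$ under $\bP^a_\rho$ satisfies $\|p_t\|_{L^2}^2\le C_\rho t^{-d/2}$.
\item[(iii)] Under the extra hypothesis of Theorem \ref{T2}(ii), there are $C,c>0$ such that $\bP_0^a(X_t\in O)\le C|O|^{1/2}+e^{-ct}$ for all open sets $O$ and all $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The path $\hat X$ solves the equation with drift $-a$, initial point $X_T$ and noise $Z_{(T-t)-}-Z_T$. By symmetry this noise has the law of $Z$. For fixed $Z$, the change of variables $y=X_T$ preserves Lebesgue measure.

(ii) By (i), $p_t=P_t^{-a}\rho$. We may assume that $\rho\in C_c^\infty$, provided that the constant depends only on a bound for $\|\rho\|_{L^2}$. Let $y(t)=\|p_t\|_{L^2}^2$, so that $y'=-2\EE(p_t)$ by \eqref{energy}. Splitting the Fourier integral at $|\xi|=r$ gives
\[
y\le Cr^d+C(r^2\wedge r^\kappa)^{-1}\EE(p_t),\qquad r>0 .
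\]
Choosing $Cr^d=y/2$, we obtain
\begin{equation}\label{nash}
y'\le-c\,y\,(y^{2/d}\wedge y^{\kappa/d}).
\end{equation}
Since $y\le y(0)$, this gives $y'\le-c_\rho\, y^{1+2/d}$, and (ii) follows.

(iii) If $\kappa>0$, then \eqref{nash} gives $y(t)\le C$ for $t\ge1$, whatever the value of $y(0)$. Hence $\bP_\rho^a(X_t\in O)\le C|O|^{1/2}$, and we let $\rho$ tend to the Dirac mass at $0$.

In the other case, choose a Borel set $N$ with $0<\nu(N)<\infty$ on which $\nu$ has a bounded density. Let $\sigma$ be the time of the first jump of $Z$ with size in $N$. The size of this jump has a bounded density and is independent of $\sigma$ and of the rest of $Z$. Given these data, on $\{\sigma\le t\}$ the point $X_t$ is the image of the jump under a volume preserving map. So $\bP_0^a(X_t\in O)\le\min\{1,C|O|\}+e^{-t\nu(N)}$.
\end{proof}

\subsection{Construction of the process}
There are divergence-free $b^n\in\D^d$ with $\|b^n-b\|\to0$. Indeed, let $H^k$ be obtained by truncating the entries of $H$ at $\pm k$. Then $\sum_l\partial_l(H^k_{jl}*\eta_{1/n})$ tends to $b_j*\eta_{1/n}$ in $L^2(\Omega)$ as $k\to\infty$, and we take a diagonal sequence.

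For any divergence-free $b^n\in\D^d$ converging to $b$ in $L^2(\Omega)$, write $\bP^{n,\w}_x$ for the law with drift $b^n(\cdot;\w)$. Let $\w_t=\tau_{X_t}\w$ be the environment seen from the particle.

\begin{proposition}\label{p:process}
The laws $\bP_0^{n,\w}$ converge weakly, in $\Pp$-probability, to a limit $\bP_0^\w$ which does not depend on the sequence $b^n$. Moreover:
\begin{itemize}
\item[(i)] for a.e. $\w$, the process $X$ solves \eqref{sde} under $\bP^\w_0$, with $Z$ a L\'evy process in the filtration of $X$;
\item[(ii)] for each $s$ and a.e. $\w$, the conditional law of $X_{s+\cdot}$ given $(X_r)_{r\le s}$ is $\bP^\w_{X_s}$;
\item[(iii)] under $\Pp(d\w)\bP_0^\w$, the process $\w_t$ is a stationary ergodic Markov process with marginal $\Pp$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Consider any shift-covariant family of laws $\bP_x^\w$ such that a.s.
\begin{equation}\label{subinv}
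\int\bP_x^\w(X_t\in A)\,dx\le|A|\qquad\text{for all $t$ and all Borel sets }A .
\end{equation}
For measurable $V\ge0$, stationarity gives
\[
\Ee\,\bE_0^\w V(\w_t)=\Ee\int\bE^\w_x\big[V(\tau_{X_t}\w)\eta(X_t)\big]\,dx\le\Ee V .
\]
Two ordered probability measures coincide, so $\w_t$ has law $\Pp$. This applies to the laws $\bP^{n,\w}_x$. Thus $\PP^n_tV(\w)=\bE_0^{n,\w}V(\w_t)$ defines a strongly continuous contraction semigroup on $L^2(\Omega)$. It preserves $\D$, which is therefore a core for its generator $\LL_n=L_0+b^n\cdot\nabla$.

(2) Let $R_n=(1-\LL_n)^{-1}$. By \eqref{adj} for $b^n$ and the core property, $\|R_nV\|_\VV\le\|V\|_{\VV'}\le\|V\|$. Hence, for $V\in L^2(\Omega)$ and $F\in\D$,
\[
\|R_nV-F\|_\VV\le\|V-(1-\LL)F\|_{\VV'}+\|(b^n-b)\cdot\nabla F\| .
\]
By Theorem \ref{t:corr}(i), the first term on the right can be made arbitrarily small. So $R_n$ converges strongly on $L^2(\Omega)$. The choice $V=(1-\LL)F$ shows that the range of the limit contains $\D$. By the Trotter--Kato theorem \cite[Theorem III.4.9]{EN}, contraction semigroups converge strongly if their resolvents at one point converge strongly to an operator with dense range. Thus $\PP_t^n$ converges strongly to a semigroup $\PP_t$.

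(3) Ergodicity has not been used so far. We may therefore apply (1) and (2) to $\Omega\times(\R/k\mathbb Z)^d$, $k\in\mathbb N$, with the uniform measure on the torus and the action $(\w,y)\mapsto(\tau_x\w,y+x)$. Take $V_l(\w,y)=e^{i\xi_l\cdot y}$ with $\xi_l\in(2\pi/k)\mathbb Z^d$. For $t_1<\dots<t_r$,
\[
\PP^n_{t_1}\big(V_1\PP^n_{t_2-t_1}(V_2\cdots)\big)(\w,y)=e^{i\sum_l\xi_l\cdot y}\;\bE_0^{n,\w}e^{i\sum_l\xi_l\cdot X_{t_l}} .
\]
Consequently the characteristic functions on the right converge in $L^2(\Omega)$ whenever all $\xi_l\in2\pi\mathbb Q^d$.

Let $\mathcal K_M$ be the closure of the set of laws of processes $Z+\int_0^\cdot a_s\,ds$ with $\bE\int_0^\infty e^{-s}|a_s|^2ds\le M$. The integrals are tight in the space of continuous paths. So $\mathcal K_M$ is compact, and its elements have no fixed time of discontinuity. The countably many characteristic functions above, with rational times, are continuous on $\mathcal K_M$ and separate its points. Hence they determine its uniform structure. By (1),
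\[
\Pp(\bP_0^{n,\w}\notin\mathcal K_M)\le\|b^n\|^2/M .
\]
It follows that $\bP_0^{n,\w}$ is Cauchy in probability, and so has a measurable limit $\bP_0^\w$. Interlacing two approximating sequences shows that they have the same limit.

(4) Pass to a subsequence such that a.s. $\bP_0^{n,\w}\to\bP_0^\w$ and $b^n\to b$ in $L^2_{loc}$. By stationarity and Fubini's theorem, a.s. $\bP_x^{n,\w}\to\bP_x^\w$ for a.e. $x$. Fatou's lemma gives \eqref{subinv} for open sets, and hence for Borel sets. So $\w_t$ has law $\Pp$ in the limit as well.

Let $\Psi$ be a bounded continuous function of finitely many values of $X$ on $[0,s]$. If $U_n\to U$ in $L^1(\Omega)$, then
\[
\bE_0^{n,\w}[\Psi\,U_n(\w_s)]\longrightarrow\bE_0^\w[\Psi\,U(\w_s)]\quad\text{in }L^1(\Omega).
\]
This is clear when $U_n=U\in\D$, and the general case follows by density, since $\w_s$ always has law $\Pp$. In particular, $\PP_tV(\w)=\bE_0^\w V(\w_t)$. Next take $U_n(\w)=\bE_0^{n,\w}\Psi'$, with $\Psi'$ a bounded continuous cylinder function. Then the Markov property of $\bP^{n,\w}$ passes to the limit, which gives (ii).

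For $t>s$ we have
\[
\bE_0^{n,\w}\Big[\Psi\Big(e^{i\xi\cdot(X_t-X_s-\int_s^tb^n(X_r)dr)}-e^{-(t-s)\psi(\xi)}\Big)\Big]=0 .
\]
Replacing $b^n$ in the exponent by a fixed $b^k$ changes the left side by at most $C\|b^n-b^k\|$ in $L^1(\Omega)$. Letting $n\to\infty$ and then $k\to\infty$ gives the same identity for $\bP^\w_0$ and $b$. Countably many of these identities prove (i).

(5) It remains to prove ergodicity. For $V\in\D$, \eqref{adj} gives $2\int_0^t\|\PP_s^nV\|_1^2\,ds\le\|V\|^2$. By \eqref{incr}, step (2) and density,
\[
\int_0^t\|(\PP_sV)\circ\tau_x-\PP_sV\|^2\,ds\le C(x)\|V\|^2,\qquad V\in L^2(\Omega),\ t>0 .
\]
If $\PP_sV=V$ for all $s$, then letting $t\to\infty$ gives $V\circ\tau_x=V$ for all $x$. So $V$ is constant.
\end{proof}

\subsection{Solutions of the scaled resolvent equation}

\begin{proposition}\label{p:res}
For a.e. $\w$ and all $\e,\lambda$, the operator $\lambda R^\e_\lambda$ is a positive contraction on every $L^p(\R^d)$, $1\le p\le\infty$. For $h\in L^2(\R^d)$, the function $u^\e=R_\lambda^\e h$ is a weak solution of \eqref{res}, and
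\[
\lambda\|u^\e\|_{L^2}^2+\EE^\e(u^\e)\le\lambda^{-1}\|h\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{subinv} and Jensen's inequality. Let $h\in C_c^\infty$, and let $u^\e_n$ be the resolvent for the drift $b^n$, along the subsequence chosen in step (4) above. By \eqref{energy} and scaling, $u_n^\e$ satisfies the stated bound, and it satisfies \eqref{weak} with $b^n$ in place of $b$. Also $u_n^\e\to u^\e$ boundedly and almost everywhere. Hence the convergence is strong in $L^2_{loc}$ and weak in the domain of $\EE^\e$. Since $b^n\to b$ in $L^2_{loc}$, the equation and the bound pass to the limit. They extend to all $h\in L^2$ by linearity and density.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Proposition \ref{p:sharp}}\label{s4}

Put $\nabla^\e_ef(x)=\e^{-1}\big(\nabla_ef(\e\,\cdot)\big)(x/\e)$, so that $\EE^\e(f)=\frac12\iint|\nabla_e^\e f|^2$. We use the spatial ergodic theorem in the following form: if $V\in L^p(\Omega)$ with $1\le p<\infty$, then a.s. $V(\cdot/\e)\to\Ee V$ weakly in $L^p_{loc}$. It will be applied to countably many $V$ which do not depend on $\lambda$, $h$ or $u^\e$. So a single null set suffices.

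\begin{proof}[Proof of Theorem \ref{T1}]
We argue in four steps.

(1) By Assumption \ref{A1}, $\e^{-2}\psi(\e\xi)\ge c_0(|\xi|^2\wedge\e^{-2})$. Thus \eqref{bdd} implies
\[
\limsup_{\e\to0}\int_{|\xi|>M}|\hat u^\e|^2\,d\xi\le CM^{-2}.
\]
Suppose that $u^\e\to u$ weakly in $L^2$ along a sequence $\e\to0$. The parts of $u^\e$ with frequencies in $\{|\xi|\le M\}$ converge pointwise and boundedly. Hence $u^\e\to u$ strongly in $L^2_{loc}$. To prove (i), it remains to show that $(\lambda-\bar L)u=h$ in the sense of distributions.

(2) Fix $n$, and fix $f\in C_c^\infty$ supported in a ball $K$. We use the test function
\[
f^\e=f+\e\sum_k\phi_{n,k}(\cdot/\e)\,\partial_kf\in C_c^\infty(\R^d),
\]
which tends to $f$ in $L^2$. With $L_*^\e=L_0^\e-\e^{-1}b(\cdot/\e)\cdot\nabla$, equation \eqref{weak} reads $\int u^\e(\lambda f^\e-L^\e_*f^\e)=\int hf^\e$. The product rule and \eqref{appr} give $L_*^\e f^\e=T_1+T_2+T_3+T_4$, where
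\begin{align*}
T_1&=L_0^\e f+\e\sum_k\phi_{n,k}(\cdot/\e)L_0^\e\partial_kf,&
T_2&=\sum_k\int(\nabla_e\phi_{n,k})(\cdot/\e)\,\nabla^\e_e\partial_kf\,dm,\\
T_3&=-\sum_{j,k}(b_j\phi_{n,k})(\cdot/\e)\,\partial_j\partial_kf,&
T_4&=\e^{-1}\sum_kg^*_{n,k}(\cdot/\e)\,\partial_kf .
\end{align*}

Since $\e^{-2}\psi(\e\xi)\le C|\xi|^2$ and $\e^{-2}\psi(\e\xi)\to\frac12\xi\cdot\Sigma\xi$, we have $T_1\to\frac12\tr(\Sigma\nabla^2f)$ in $L^2$.

By dominated convergence, $\nabla_e^\e\partial_kf\to v_e\cdot\nabla\partial_kf$ in $L^2(dx\otimes m)$. Also $|\nabla_e\phi_{n,k}|\le C_n|v_e|$. Thus, up to an error tending to $0$ in $L^2$, the term $T_2$ equals $\sum_kY_k(\cdot/\e)\cdot\nabla\partial_kf$, where $Y_k=\int v_e\nabla_e\phi_{n,k}\,dm$ is bounded and has mean zero. The ergodic theorem and the strong convergence of $u^\e$ on $K$ now give
\[
\int u^\e(T_1+T_2+T_3)\longrightarrow\frac12\sum_{j,k}\big(\Sigma_{jk}-\Ee[b_j\phi_{n,k}+b_k\phi_{n,j}]\big)\int u\,\partial_j\partial_kf .
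\]

(3) By \eqref{rules} and \eqref{bdd},
\[
\EE^\e(u^\e\partial_kf)\le2\|\nabla f\|_{L^\infty}^2\EE^\e(u^\e)+\tr\Sigma\,\|\nabla^2f\|_{L^\infty}^2\|u^\e\|_{L^2}^2\le C .
\]
After scaling, the inequality in \eqref{flux} becomes
\[
\Big|\e^{-1}\int g(x/\e)\,u^\e\partial_kf\,dx\Big|^2\le\EE^\e(u^\e\partial_kf)\int_KW_g(x/\e)\,dx .
\]
The last integral tends to $2|K|\,\|g\|_{-1}^2$. Therefore
\[
\limsup_{\e\to0}\Big|\int u^\e T_4\Big|\le C\sum_k\|g^*_{n,k}\|_{-1},
\]
with $C$ independent of $n$. Let $\e\to0$ and then $n\to\infty$. By \eqref{appr} and Lemma \ref{l:A}, we get $\int u(\lambda f-\bar Lf)=\int hf$. This proves (i).

(4) The first claim of (ii) is Proposition \ref{p:res}. Let $0\le h\in C_c(\R^d)$, $u^\e=R^\e_\lambda h$ and $\bar u=(\lambda-\bar L)^{-1}h$. Then $u^\e\ge0$, $u^\e\to\bar u$ in $L^1_{loc}$, and $\int u^\e\le\lambda^{-1}\int h=\int\bar u$. Hence $u^\e\to\bar u$ in $L^1(\R^d)$. The functions are uniformly bounded, so they converge in $L^p(\R^d)$ for every $p<\infty$. Linearity, density and the contraction property complete the proof.
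\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Let $\Omega$ carry a stationary renewal process on $\R$ whose gaps have density $3\ell^{-4}$ on $[1,\infty)$. Let $\tau_x$ act as the shift by $x_2$; this action is ergodic. Fix a non-zero $\zeta\in C_c^\infty((0,1))$. On a gap $[s,s+\ell]$, put
\[
H_{12}(x)=-H_{21}(x)=\ell\,\zeta\big((x_2-s)/\ell\big),
\]
and let the other entries vanish. Then $b=(\beta,0,\dots,0)$ with $\beta=\partial_2H_{12}\in\D$. The gap containing the origin is size-biased, so $\Ee|H_{12}|^r=c_r\int_1^\infty\ell^{r-3}d\ell$. This is finite exactly when $r<2$.

We claim that $\|\beta\|_{-1}=\infty$. Otherwise $|\Ee[\beta F]|\le C\|F\|_1\le C'\|\partial_2F\|$ on $\D$, so $\beta=\partial_2U$ for some $U\in L^2(\Omega)$ by the Riesz theorem. Then $H_{12}-U$ is constant by ergodicity, which contradicts $H_{12}\notin L^2(\Omega)$. Thus there are $F_n\in\D$ with $\Ee[\beta F_n]=1$ and $\|F_n\|_1\to0$.

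The drift is smooth, so by \eqref{energy} the functions $u^\e=R^\e_\lambda h$ satisfy \eqref{weak} and \eqref{bdd}. Let $u$ be a limit point, as in step (1) above. For $f\in C_c^\infty$, test \eqref{weak} with $f^\e=\e F_n(\cdot/\e)f$, which tends to $0$ in $L^2$. Since $\partial_1F_n=0$, the drift term equals $\int u^\e(\beta F_n)(\cdot/\e)\partial_1f$ and tends to $\int u\,\partial_1f$. By \eqref{rules},
\[
\EE^\e(f^\e)\le\int f^2\,\Gamma(F_n)(\cdot/\e)+2\e^2\|F_n\|_{L^\infty}^2\EE^\e(f)\longrightarrow2\|F_n\|_1^2\|f\|_{L^2}^2 .
\]
Hence $|\int u\,\partial_1f|\le C\|F_n\|_1$ for all $n$. So $\partial_1u=0$, and $u=0$ because $u\in L^2(\R^d)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s5}

We first prove a maximal inequality for smooth drifts, with a constant that does not depend on the drift.

\begin{lemma}\label{l:max}
Let $\rho$ be a bounded probability density with compact support. There is $C_\rho$ such that, for all divergence-free $a\in C_b^\infty(\R^d;\R^d)$, all $F\in C_b^\infty(\R^d)$ and all $T\ge1$,
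\begin{equation}\label{max}
\bE^a_\rho\sup_{T\le t\le2T}\Big|\int_T^tL_0F(X_s)\,ds\Big|
\le C_\rho\Big(\bE^a_\rho\int_0^{2T}\Gamma(F)(X_s)\,ds\Big)^{1/2}\log^{1/2}\Big(3+\frac{\bE^a_\rho|X_{2T}-X_0|}{\sqrt T}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the density of $X_T$ under $\bP^a_\rho$. By the Markov property, we may work on $[0,T]$ under $\bP_p^a$. Put $\sigma^2=\bE_p^a\int_0^T\Gamma(F)(X_s)\,ds$.

(1) With $\hat X$ the reversed path, define
\begin{align*}
M_t&=F(X_t)-F(X_0)-\int_0^t(L_0F+a\cdot\nabla F)(X_s)\,ds,\\
\hat M_t&=F(\hat X_t)-F(\hat X_0)-\int_0^t(L_0F-a\cdot\nabla F)(\hat X_s)\,ds .
\end{align*}
Let $M^*$ and $\hat M^*$ be the suprema of their absolute values on $[0,T]$. At every continuity time $t$ of $X$,
\[
M_t+\hat M_T-\hat M_{T-t}=-2\int_0^tL_0F(X_s)\,ds .
\]
So the left side of \eqref{max} is at most $\frac12\bE^a_pM^*+\bE^a_p\hat M^*$. The process $M$ is a martingale with $\langle M\rangle_t=\int_0^t\Gamma(F)(X_s)\,ds$, and Doob's inequality gives $\bE_p^aM^*\le2\sigma$. The process $\hat M$ need not be a martingale under $\bP^a_p$, and we estimate it by a change of measure.

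(2) Let $N$ be a square integrable martingale with $N_0=0$, bounded jumps and continuous $\langle N\rangle$. Put
\[
Y_t=\exp\Big(N_t-\frac12\langle N\rangle_t-\frac12\sum_{s\le t}(\Delta N_s)^2\Big).
\]
It\^o's formula and the inequality $e^{x-x^2/2}\le1+x+x^2/2$ show that $dY/Y_-$ is the sum of $dN+\frac12d([N]-\langle N\rangle)$ and a non-positive measure. So $Y$ is a positive supermartingale. Consequently $\bP(\sup_tY_t\ge r)\le1/r$, and $\bE\sup_tY_t^{1/2}\le2$.

The functional
\[
S=\int_0^T\Gamma(F)(X_s)\,ds+\sum_{s\le T}\big(F(X_s)-F(X_{s-})\big)^2
\]
is unchanged by time reversal, and $\bE_p^aS\le2\sigma^2$. For $\gamma>0$, put
\[
\Xi=\frac\gamma2\hat M^*-\frac{\gamma^2}4S,\qquad w(y)=\big(1+|y|/\sqrt T\big)^{-d-1}.
\]
If $\hat X$ has law $\bP_y^{-a}$, then $\hat M$ is a martingale. The preceding bound with $N=\pm\gamma\hat M$ shows that $e^\Xi$ then has mean at most $4$. By Lemma \ref{l:smooth}(i),
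\[
\int\bE_x^a\big[w(X_T)e^\Xi\big]\,dx\le4\int w(y)\,dy=CT^{d/2}.
\]

(3) By the Cauchy--Schwarz inequality and Lemma \ref{l:smooth}(ii),
\[
\bE_p^a\big[(w(X_T)e^\Xi)^{1/2}\big]\le\|p\|_{L^2}\,(CT^{d/2})^{1/2}\le C_\rho .
\]
Jensen's inequality now gives
\[
\bE^a_p\,\Xi\le C_\rho+(d+1)\log\big(1+T^{-1/2}\bE_p^a|X_T|\big)\le C_\rho'\Lambda,
\]
where $\Lambda$ is the logarithm in \eqref{max}. Here we used that $\bE^a_p|X_T|=\bE^a_\rho|X_{2T}|$ and that $\rho$ has compact support. Therefore $\bE_p^a\hat M^*\le2C_\rho'\Lambda/\gamma+\gamma\sigma^2$. Optimizing in $\gamma$ proves the lemma.
\end{proof}

\begin{proposition}\label{p:max}
Let $\mathscr G$ be a countable subset of $L^2(\Omega)\cap\HH_{-1}$. For a.e. $\w$, there is an $L^1$-dense set of probability densities $\rho$ such that
\begin{equation}\label{qmax}
\limsup_{T\to\infty}\frac1{\sqrt T}\,\bE_\rho^\w\sup_{t\le T}\Big|\int_0^tg(X_s)\,ds\Big|\le C(\rho,\w)\|g\|_{-1},\qquad g\in\mathscr G,
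\end{equation}
where $C(\rho,\w)<\infty$ does not depend on $g$.
\end{proposition}

\begin{proof}
We may assume that $\mathscr G$ contains $b_1,\dots,b_d$.

(1) We claim that a.s., for all $g\in\mathscr G$, all $T=2^k$ with $k\ge0$, and all bounded densities $\rho$ with compact support,
\begin{equation}\label{max2}
\bE^\w_\rho\sup_{T\le t\le2T}\Big|\int_T^tg(X_s)\,ds\Big|
\le C_\rho\Big(\bE^\w_\rho\int_0^{2T}W_g(X_s)\,ds\Big)^{1/2}\log^{1/2}\Big(3+\frac{\bE^\w_\rho|X_{2T}-X_0|}{\sqrt T}\Big).
\end{equation}
Each of the three expectations has the form $\int\rho(x)U(\tau_x\w)\,dx$, with $U\in L^1(\Omega)$ independent of $\rho$. In particular, they are a.s. finite for all such $\rho$. If $U_n\to U$ in $L^1(\Omega)$, then along a subsequence the corresponding fields converge a.s. in $L^1_{loc}$. So inequalities of this form pass to $L^1(\Omega)$ limits, simultaneously for all $\rho$.

Start from \eqref{max} with $a=b^n$ and $F\in\D$, and let $n\to\infty$. The first two expectations involve bounded continuous path functionals, so the functions $U_n$ converge in $L^1(\Omega)$ by Proposition \ref{p:process}. The same holds for the third, because $\sup_n\Ee\,\bE_0^{n,\w}|X_{2T}|^2<\infty$ by stationarity. Next let $F$ run through the sequence of Lemma \ref{l:neg}(ii). Then $-L_0F\to g$ and $\Gamma(F)\to W_g$ in $L^1(\Omega)$. Since $\w_s$ has law $\Pp$, we obtain \eqref{max2}.

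(2) Hopf's ergodic theorem \cite[Section 1.7]{K} states that the Ces\`aro averages of a positive contraction of both $L^1$ and $L^\infty$ converge almost everywhere on every integrable function. We apply it to the operator $\PP_1$ and the function $\int_0^1\PP_sW_g\,ds$, and identify the limit by Proposition \ref{p:process}(iii). By stationarity and Fubini's theorem, for a.e. $\w$ and a.e. $x$,
\[
\lim_{N\to\infty}\frac1N\,\bE^\w_x\int_0^NW_g(X_s)\,ds=2\|g\|_{-1}^2,\qquad g\in\mathscr G,
\]
where $N$ runs through the integers. Fix such an $\w$. By Egorov's theorem, after removing from a ball a set of arbitrarily small measure, each of these countably many limits is uniform in $x$. Hence the bounded compactly supported densities $\rho$ with
\begin{equation}\label{hopf}
\lim_{N\to\infty}\frac1N\,\bE^\w_\rho\int_0^NW_g(X_s)\,ds=2\|g\|_{-1}^2,\qquad g\in\mathscr G,
\end{equation}
are $L^1$-dense among all probability densities. Fix one of them.

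(3) Let $m_k=2^{-k/2}\bE^\w_\rho|X_{2^k}-X_0|$, which is finite. Use \eqref{sde} on $[2^k,2^{k+1}]$, together with \eqref{max2} and \eqref{hopf} for $g=b_1,\dots,b_d$. With constants depending on $\rho$ and $\w$ but not on $k$, this gives
\[
\sqrt2\,m_{k+1}\le m_k+C\log^{1/2}(3+\sqrt2\,m_{k+1})\le m_k+C'+\tfrac15m_{k+1}.
\]
Since $\sqrt2-\frac15>1$, the sequence $m_k$ is bounded. So the logarithm in \eqref{max2} is bounded as well, and for each $g\in\mathscr G$,
\[
\bE^\w_\rho\sup_{2^k\le t\le2^{k+1}}\Big|\int_{2^k}^tg(X_s)\,ds\Big|\le C(\rho,\w)\,2^{k/2}\big(\|g\|_{-1}+o(1)\big),\qquad k\to\infty .
\]
Also $\bE_\rho^\w\int_0^1|g(X_s)|\,ds<\infty$. Summing over the $k$ with $2^k\le T$ proves \eqref{qmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Apply Proposition \ref{p:max} to the functions $g_{n,k}$ of \eqref{appr}. The total variation distance between $\bP^\w_\rho$ and $\bP^\w_{\rho'}$ is at most $\|\rho-\rho'\|_{L^1}$. So it suffices to prove (i) for densities satisfying \eqref{qmax}.

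Write $\chi^n=(\chi_{n,1},\dots,\chi_{n,d})$ and $g^n=(g_{n,1},\dots,g_{n,d})$. It\^o's formula for the smooth map $x\mapsto x+\chi^n(x)$ gives
\begin{equation}\label{dec}
X_t=X_0+\chi^n(X_0)-\chi^n(X_t)+N^n_t+\int_0^tg^n(X_s)\,ds,
\end{equation}
where $N^n$ is a square integrable martingale with
\[
\langle N^n\rangle_t=\int_0^t\Big(\int(v_e+\nabla_e\chi^n)\otimes(v_e+\nabla_e\chi^n)\,dm\Big)(\w_s)\,ds .
\]
By Proposition \ref{p:process}(iii) and Birkhoff's theorem, for a.e. $\w$ and a.e. $x$ we have $t^{-1}\langle N^n\rangle_t\to A^n$, $\bP^\w_x$-almost surely. Here
\[
A^n_{jk}=\Sigma_{jk}+2\langle\chi_{n,j},\chi_{n,k}\rangle_1,
\]
because $\Ee\nabla_e\chi^n=0$. Moreover $|\Delta N^n|\le C_n|\Delta Z|$. Thus, for the martingale $\e N^n_{\cdot/\e^2}$, the compensator at time $t$ of the sum of squared jumps larger than $\delta$ is at most
\[
tC_n^2\int_{\{C_n\e|z|>\delta\}}|z|^2\,\nu(dz)\longrightarrow0 .
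\]
Convergence of the brackets and this Lindeberg condition are the hypotheses of the martingale functional central limit theorem \cite[Section VIII.3]{JS}. Hence, under $\bP_\rho^\w$, the process $\e N^n_{\cdot/\e^2}$ converges in law to a Brownian motion with covariance $A^n$.

Since $\chi^n$ is bounded, \eqref{dec} and \eqref{qmax} give, for every $T$,
\[
\limsup_{\e\to0}\bE^\w_\rho\sup_{t\le T}\big|X_t^\e-\e N^n_{t/\e^2}\big|\le C(\rho,\w)\sqrt T\sum_k\|g_{n,k}\|_{-1}.
\]
As $n\to\infty$, the right side tends to $0$, and $A^n\to\bar A$ by Lemma \ref{l:A}. This proves (i).

(2) The bound of Lemma \ref{l:smooth}(iii) concerns open sets, so it passes to $\bP_0^\w$. Thus, for a.e. $\w$ and every integer $s\ge1$, the singular part of the law of $X_s$ under $\bP^\w_0$ has mass at most $e^{-cs}$. Choose a Lebesgue null set $N_s$ carrying this part.

By Proposition \ref{p:process}(ii), conditionally on $\{X_s\notin N_s\}$ the process $X_{s+\cdot}$ has law $\bP^\w_\rho$ for some density $\rho$. Part (i) holds for all densities at once. So, under this conditioning, $\e X_{s+\cdot/\e^2}$ converges in law to the Brownian motion $\bar B$ with covariance $\bar A$. The same is true of $X^\e$, because $\e\sup_{t\le s}|X_t|\to0$, the time shift $\e^2s$ tends to $0$, and $\bar B$ is continuous. For every bounded continuous $\Psi$ on $D([0,\infty);\R^d)$, we conclude that
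\[
\limsup_{\e\to0}\big|\bE_0^\w\Psi(X^\e)-\bE\Psi(\bar B)\big|\le2e^{-cs}\sup|\Psi| .
\]
Letting $s\to\infty$ proves (ii).
\end{proof}

\end{document}
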